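\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}
\title[Parabolic in every proper CAT(0) action]{An element of Thompson's group which is parabolic in every proper CAT(0) action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some elements of R. Thompson's group $F$ are known to be parabolic on Farley's CAT(0) cube complex. We show that no other choice of space avoids this. We write down one element $g\in F$ which is parabolic in every proper action of $F$ on a CAT(0) space, and in every faithful action on a proper CAT(0) space. Nothing is assumed about the dimension. We also prove that in a semi-simple action of Thompson's group $T$ or $V$ on a CAT(0) space all elements are elliptic, and that there is a global fixed point when the space is proper, is a Hilbert space, or is a cube complex of any dimension.
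\end{abstract}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: Primary 20F65, 20F67.}

\section{Introduction}

An isometry $h$ of a metric space $X$ has a displacement function $d_h(x)=d(x,hx)$, whose infimum $|h|$ is the translation length of $h$. There are three possibilities:
\begin{itemize}
\item $h$ has a fixed point, and is called \emph{elliptic};
\item $d_h$ has a positive minimum, and $h$ is called \emph{hyperbolic};
\item $d_h$ has no minimum, and $h$ is called \emph{parabolic}.
\end{itemize}
Isometries of the first two kinds, and actions by such isometries, are called \emph{semi-simple}.

By a theorem of Bridson \cite{B}, cellular actions on finite-dimensional CAT(0) cube complexes are semi-simple. Farley \cite{farley} constructed a proper action of Thompson's group $F$ on a locally finite CAT(0) cube complex of infinite dimension, and he expected it to be semi-simple too. This was disproved by Algom-Kfir, Wajnryb and Witowicz \cite{AWW}, who found a parabolic element of translation length $\sqrt2$, and by Salajan \cite{Sa}. Salajan showed that an element $h$ with no fixed point in $(0,1)$ is parabolic whenever $h'(0)h'(1)\neq1$, and that every nontrivial element has translation length at least $\sqrt 2$. Both proofs are computations in Farley's complex, and they do not exclude a better space.\par\smallskip

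{\bf Question.} Does $F$ have a proper semi-simple action on some CAT(0) space?\par\smallskip

The obstructions that we know of need a finiteness assumption on the space. Caprace and Monod \cite{CM} showed that $\mathbf Z\wr\mathbf Z$, and hence $F$, is not a discrete group of isometries of a proper CAT(0) space with cocompact isometry group. Genevois \cite{Ge} proved that Thompson's group $V$ fixes a point in every finite-dimensional CAT(0) cube complex. Kato \cite{K} proved that $T$ and $V$ fix a point in every semi-simple action on a complete CAT(0) space of finite dimension, by induction on the dimension. None of these results applies to a space like Farley's complex.

We answer the Question negatively with no assumption on the space. In fact a single explicit element $g\in F$ is parabolic in all proper actions, and it is not hyperbolic in any action at all. This is not caused by a vanishing translation length, since $|g|\geq\sqrt2$ on Farley's complex. On a proper space we need not assume that the action is proper: every semi-simple action of $F$ factors through the abelianization $\mathbf Z^2$. For cube complexes we remove the bound on the dimension from Kato's theorem.

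The obstruction lies in wreath products. We show that $B\wr\mathbf Z$ has no proper semi-simple action on a CAT(0) space if $[B,B]$ contains an element of infinite order. Roughly, a product of $n$ commuting copies of such an element $c$ has translation length $\sqrt n\,|c|$, while semi-simplicity forces this length to stay bounded.

In Section 2 we fix the notation, define $g$ and state the main results, Theorems \ref{main} and \ref{TV}. In Section 3 we replace a given action by one which has the same translation lengths and cannot be contracted. Section 4 deals with wreath products. In Section 5 we prove the two theorems and discuss their limits.

\section{Preliminaries}

All actions are by isometries, and actions on cube complexes are cellular. A metric space is \emph{proper} if its closed balls are compact. The only property of a proper \emph{action} that we use is that point stabilizers are finite. A subset $\Sigma$ of a group acting on $X$ is \emph{bounded} if $\Sigma x$ is bounded for some, and then every, $x\in X$. Products and inverses of bounded subsets are bounded. We fix a Banach limit $\LIM$, that is, a positive shift-invariant linear extension of the limit to all bounded sequences.

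We use the following facts about a complete CAT(0) space $X$ (see \cite{BH}, I.5.3, II.2.14, II.6.2 and II.6.8).
\begin{itemize}
\item[(A)] The function $d_h$ is convex and 2-Lipschitz. If $h$ preserves a nonempty closed convex set $Y$, then $h$ has the same translation length and the same type on $Y$ as on $X$.
\item[(B)] A hyperbolic isometry $h$ has an axis, and all its axes are parallel. Their union $\Min(h)$ splits as $Z\times\mathbf R$. An isometry commuting with $h$ acts on $\Min(h)$ as an isometry of $Z$ times a translation of $\mathbf R$.
\item[(C)] The union $P(\ell)$ of the lines parallel to a geodesic line $\ell$ is closed and convex, and splits as $Z\times\mathbf R$. An isometry fixing both ends of $\ell$ acts on $P(\ell)$ as an isometry of $Z$ times a translation of $\mathbf R$.
\end{itemize}

For the groups $F<T<V$ we refer to \cite{CFP}. They act on $[0,1]$, on the circle and on the Cantor set respectively. They are finitely generated, $F$ is torsion-free, and $T$ and $V$ are simple. The commutator subgroup $F'$ consists of the elements which are the identity near $0$ and $1$, and it lies in every nontrivial normal subgroup of $F$.

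If $I$ is a standard dyadic interval and $h\in F$, let $h[I]\in F$ be the copy of $h$ supported in $I$, obtained by the increasing affine identification of $[0,1]$ with $I$. These copies form a subgroup $F[I]\cong F$. The subgroup $V[I]\cong V$ of $V$ is defined in the same way. Every finitely generated subgroup of $F'$ is conjugate in $F$ into $F[I]'$. The group $F$ is generated by
$$x_0(r)=\begin{cases} r/2, & 0\le r\le 1/2,\\ r-1/4, & 1/2\le r\le 3/4,\\ 2r-1, & 3/4\le r\le 1,\end{cases}$$
and by $x_1=x_0[I]$ for $I=[1/2,1]$. Let $L=[1/2,3/4]$. The intervals $x_0^n(L)$, $n\in\mathbf Z$, have disjoint interiors. Put
$$y_0=x_0,\qquad y_1=x_0[L]\,x_0,\qquad y_2=x_1[L]\,x_0 .$$
With $I_0=[1/8,1/4]$, $I_1=[3/8,1/2]$ and $I_2=[5/8,3/4]$ we define
$$g=y_0[I_0]\;y_1[I_1]\;y_2[I_2]\in F'.$$

\begin{theorem}\label{main}
Let $F$ act on a CAT(0) space $X$. Then $g$ is not hyperbolic. If $g$ is elliptic, then:
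\begin{enumerate}
\item $|h|=0$ for every $h\in F'$;
\item if $X$ is proper, $F'$ acts trivially;
\item if $X$ is a Hilbert space or a cube complex, every finitely generated subgroup of $F'$ is bounded.
\end{enumerate}
In particular $g$ is parabolic if the action is proper, and also if $X$ is proper and the action is faithful.
\end{theorem}

\begin{theorem}\label{TV}
Let $\Gamma=T$ or $V$ act on a CAT(0) space $X$.
\begin{enumerate}
\item If $X$ is proper and the action is nontrivial, then $g$ is parabolic.
\item If the action is semi-simple, then every element of $\Gamma$ is elliptic.
\item If the action is semi-simple and $X$ is a Hilbert space or a cube complex, then $\Gamma$ fixes a point. For $\Gamma=T$ it is enough that $g$ be semi-simple.
\end{enumerate}
\end{theorem}

The space $X$ need not be complete, and the cube complexes need not be finite-dimensional or locally finite. We shall need three known results.

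\begin{theorem}[Jost \cite{J}; see also \cite{Ba}, Section 2.2]\label{resolvent}
Let $f$ be a convex Lipschitz function on a complete CAT(0) space $X$. For every $z\in X$ the function $f+\frac12d(z,\cdot)^2$ has a unique minimum point $Jz$, and the map $J:X\to X$ is 1-Lipschitz.
\end{theorem}

\begin{theorem}[\cite{GG}, Theorems 1.1 and 1.2]\label{simple}
Let $G=F'$ or $V$ and let $1\ne h\in G$. Every element of $G$ is a product of at most nine conjugates in $G$ of $h^{\pm1}$.
\end{theorem}

\begin{theorem}\label{dynamics}
Every element of $T$ or $V$ has a positive power $h$ with one of the following properties.
\begin{enumerate}
\item $h$ is the identity on a nonempty open set.
\item The fixed set $\Phi$ of $h$ is finite and nonempty. If $C$ is a compact set disjoint from $\Phi$ and $U$ is a neighborhood of $\Phi$, then $h^nC\subset U$ for all but finitely many $n\in\mathbf Z$.
\end{enumerate}
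\end{theorem}

For $T$ this is a consequence of the rationality of rotation numbers \cite{GS}. For $V$ it is part of Brin's description of the dynamics by revealing pairs (\cite{Br}, Section 10).

\section{Actions with a tight point}

\begin{definition}
Let $H$ act on a complete CAT(0) space $X$. A point $o\in X$ is \emph{tight} if $d_h(\sigma o)=d_h(o)$ for every $h\in H$ and every $H$-equivariant 1-Lipschitz map $\sigma:X\to X$.
\end{definition}

The inequality $d_h(\sigma o)\le d_h(o)$ always holds. To obtain equality we pass to a limit of actions which minimize an energy. Such limits are a familiar device, see \cite{KS} and \cite{Sh}. Here we minimize over contractions of the given action and do not rescale, so that translation lengths and semi-simplicity survive.

\begin{lemma}\label{model}
Let a countable group $H$ act on a CAT(0) space $X$. Then $H$ acts on a complete CAT(0) space $X'$ with a tight point, in such a way that every $h\in H$ has the same translation length on $X'$ as on $X$, and is semi-simple on $X'$ if it is semi-simple on $X$.
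\end{lemma}

\begin{proof}
Consider all pairs $(Y,\varphi)$, where $Y$ is a complete CAT(0) space with an action of $H$, the map $\varphi:X\to Y$ is equivariant and 1-Lipschitz, and $|h|_Y\ge|h|_X$ for all $h\in H$. The completion of $X$ gives one such pair. For any pair we have $d_h(\varphi z)\le d_h(z)$ for all $z\in X$. Hence $|h|_Y=|h|_X$, and $\varphi$ takes minimum points of $d_h$ to minimum points of $d_h$.

Fix $x\in X$ and numbers $w_h>0$ with $\sum_h w_hd_h(x)<\infty$, and put
$$E(Y,\varphi)=\sum_{h\in H}w_h\,d_h(\varphi x).$$
Choose pairs $(Y_j,\varphi_j)$ along which $E$ tends to its infimum $E_0$. Let $X'$ be an ultralimit of the pointed spaces $(Y_j,\varphi_jx)$. It is a complete CAT(0) space (\cite{BH}, II.3.10). Since $d_h(\varphi_jx)\le d_h(x)$, the group $H$ acts on $X'$, and the maps $\varphi_j$ induce an equivariant 1-Lipschitz map $\varphi:X\to X'$. The inequality $d_h\ge|h|_X$ holds at every point of every $Y_j$, so it holds on $X'$. Thus $(X',\varphi)$ is one of our pairs. Every finite partial sum of $E(X',\varphi)$ is at most $E_0$, so $E(X',\varphi)=E_0$.

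Let $o=\varphi x$. If $\sigma:X'\to X'$ is equivariant and 1-Lipschitz, then $(X',\sigma\varphi)$ is again a pair, and no term of its energy exceeds the corresponding term of $E(X',\varphi)$. By minimality all the terms are equal, so $o$ is tight.
\end{proof}

For semi-simple $a$ the next lemma follows from (B). This is the argument behind \cite{BH}, II.6.12, which Bridson \cite{B2} applied to Dehn twists. We need it for arbitrary $a$.

\begin{lemma}\label{pythagoras}
Let $a$ be an isometry of a CAT(0) space $X$ and let $h$ be a product of commutators of isometries which commute with $a$. Then $|ah|^2=|a|^2+|h|^2$.
\end{lemma}

\begin{proof}
Choose a finitely generated group $H$ of isometries with $a$ in its center and $h\in[H,H]$. By Lemma \ref{model} we may assume that $X$ is complete and has a tight point $o$. For $j\geq 1$ let $\sigma_j(z)$ be the midpoint of $[z,a^jz]$. The map $\sigma_j$ is equivariant and 1-Lipschitz. The points $\sigma_jo$ and $a^j\sigma_jo$ are the midpoints of two sides of the triangle $o,a^jo,a^{2j}o$, so
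$$d_{a^j}(o)=d_{a^j}(\sigma_jo)\le\tfrac12d_{a^{2j}}(o).$$
Therefore, for all $r\geq 0$ and $z\in X$,
$$2^rd_a(o)\le d(o,a^{2^r}o)\le2d(o,z)+2^rd_a(z).$$
Letting $r\to\infty$ we get $d_a(o)\le d_a(z)$, so $a$ is semi-simple.

By (A) we may compute translation lengths on the set of minimum points of $d_a$. If $a$ is elliptic, then $ah=h$ on this set. If $a$ is hyperbolic, the set is $Z\times\mathbf R$, where $a$ acts trivially on $Z$ and the product of commutators $h$ acts trivially on $\mathbf R$. In both cases $d_{ah}^2=|a|^2+d_h^2$ there.
\end{proof}

The following lemma is the main geometric step.

\begin{lemma}\label{ends}
Let $H$ be generated by an element $s$ and a subset $N$. Assume that, for any $a,b\in N$, the element $a$ commutes with $s^nbs^{-n}$ for all but finitely many $n\in\mathbf Z$. Let $H$ act on a complete CAT(0) space with a tight point $o$. If $s$ is hyperbolic, then $H$ fixes both ends of an axis of $s$.
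\end{lemma}

\begin{proof}
Fix $b\in N$ and a point $y$ on an axis of $s$. Write $b^{(n)}=s^nbs^{-n}$ and
$$u_n=d_{b^{(n)}}(y)=d_b(s^{-n}y).$$
By (A) the sequence $u_n$ is convex and has bounded increments. So $u_{n+1}-u_n$ increases to a finite limit $\delta$ as $n\to+\infty$. Define
$$f(z)=\LIM_{n\to+\infty}\big(d_{b^{(n)}}(z)-u_n\big).$$
The $n$-th term is at most $2d(y,z)$ in absolute value, so $f$ is well defined. It is convex and 2-Lipschitz. If $a\in N$, then $d_{b^{(n)}}(az)=d_{b^{(n)}}(z)$ for large $n$. Also $d_{b^{(n+1)}}(sz)=d_{b^{(n)}}(z)$ for all $n$. Hence
$$f(az)=f(z)\quad(a\in N),\qquad f(sz)=f(z)-\delta .$$
Thus every element of $H$ changes $f$ by an additive constant, and the map $J$ of Theorem \ref{resolvent} is $H$-equivariant.

Since $o$ is tight, $d_{b^{(n)}}(Jo)=d_{b^{(n)}}(o)$ for all $n$, and therefore $f(Jo)=f(o)$. But $f(Jo)+\frac12d(o,Jo)^2\le f(o)$, so $Jo=o$. Now take any point $z$ and $0<\lambda<1$, and compare $o$ with the point of $[o,z]$ at distance $\lambda d(o,z)$ from $o$. We get
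$$f(o)\le(1-\lambda)f(o)+\lambda f(z)+\tfrac12\lambda^2d(o,z)^2 .$$
Dividing by $\lambda$ and letting $\lambda\to0$ gives $f(o)\le f(z)$. For $z=so$ this says that $\delta\le0$.

It follows that $u_n\le u_0$ for all $n\ge0$. So $b$ moves the points $s^{-n}y$ a bounded distance, and it fixes the negative end of the axis. The same argument with $s^{-1}$ shows that it fixes the positive end. Finally $s$ itself fixes both ends.
\end{proof}

\section{The action of a wreath product}

Adapting the terminology of \cite{BIP}, we say that an element $t$ of a group \emph{displaces} a subgroup $B$ if $t^nBt^{-n}$ commutes with $B$ for all $n\ne0$. Then, for $n\ge1$,
$$\Delta_n(c)=c\,(tct^{-1})\cdots(t^{n-1}ct^{1-n})$$
is a homomorphism on $B$, and $(ct)^n=\Delta_n(c)\,t^n$.

\subsection{Translation lengths}
In this subsection $H$ is a group generated by a subgroup $B=\langle b_1,\dots,b_k\rangle$, an element $t$ which displaces $B$, and central elements $z_0,\dots,z_k$. We put $b_0=1$ and
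$$g_i=b_i\,t\,z_i,\qquad i=0,\dots,k.$$
Then $g_i^ng_0^{-n}=\Delta_n(b_i)(z_iz_0^{-1})^n$. Any $c\in[B,B]$ can be written as $w(b_1,\dots,b_k)$, where every letter has exponent sum zero in the word $w$. Central factors cancel in such a word, so
\begin{equation}\label{word}
\Delta_n(c)=w(g_1^ng_0^{-n},\dots,g_k^ng_0^{-n})\qquad\text{for all }n\ge1 .
\end{equation}

\begin{proposition}\label{wreath}
Let $H$ act on a CAT(0) space $X$. If $g_0,\dots,g_k$ are semi-simple, then $|c|=0$ for every $c\in[B,B]$.
\end{proposition}

\begin{proof}
By Lemma \ref{model} we may assume that $X$ is complete and has a tight point. For each $i$ the group $H$ is generated by $g_i$ and $N=B\cup\{z_0,\dots,z_k\}$. Since $b_i$ normalizes each $t^nBt^{-n}$, we have $g_i^nBg_i^{-n}=t^nBt^{-n}$ for all $n\in\mathbf Z$. So Lemma \ref{ends} applies: if $g_i$ is hyperbolic, then $H$ fixes both ends of its axes.

We claim that there are a nonempty closed convex $H$-invariant set $Y\subset X$ and isometries $\tau_0,\dots,\tau_k$ of $Y$, commuting with $H$ and with each other, such that each $e_i=g_i\tau_i^{-1}$ has a fixed point in $Y$.

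We start from $Y=X$. Suppose that $Y$ and $\tau_0,\dots,\tau_{i-1}$ have been constructed. By (A), $g_i$ is semi-simple on $Y$. If it is elliptic we take $\tau_i=1$. Otherwise let $\ell\subset Y$ be an axis of $g_i$. Both ends of $\ell$ are fixed by $H$. They are also fixed by $\tau_0,\dots,\tau_{i-1}$, which commute with $g_i$. By (C), all these isometries act on the parallel set $P(\ell)=Z\times\mathbf R$, formed inside $Y$, as isometries of $Z$ times translations of $\mathbf R$. Let $\tau_i$ be the isometry of $P(\ell)$ which is trivial on $Z$ and agrees with $g_i$ on $\mathbf R$. It commutes with $H$ and with the earlier $\tau_j$, and $e_i$ fixes $\ell$ pointwise. By (A) the earlier $e_j$ have fixed points in $P(\ell)$. We replace $Y$ by $P(\ell)$ and continue. This proves the claim.

Let $c\in[B,B]$. The $\tau_i$ also cancel in the word $w$, so \eqref{word} gives
$$\Delta_n(c)=w(e_1^ne_0^{-n},\dots,e_k^ne_0^{-n})\qquad\text{on }Y.$$
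Each cyclic group $\langle e_i\rangle$ is bounded and $w$ does not depend on $n$. Hence $\{\Delta_n(c):n\ge1\}$ is bounded, and in particular $\sup_n|\Delta_n(c)|<\infty$.

On the other hand, $t^nct^{-n}$ is a product of commutators in the group $t^nBt^{-n}$, which commutes with $\Delta_n(c)$. Lemma \ref{pythagoras} gives $|\Delta_{n+1}(c)|^2=|\Delta_n(c)|^2+|c|^2$. So $|\Delta_n(c)|^2=n|c|^2$, and $|c|=0$.
\end{proof}

A semi-simple isometry of translation length zero has a fixed point. Taking all $z_i=1$ and passing to a finitely generated subgroup of $B$, we obtain the statement about $B\wr\mathbf Z$ made in the Introduction.

\subsection{Orbits in Hilbert spaces and cube complexes}
The next proof averages translates of an operator into the center of a von Neumann algebra, as one does for asymptotically abelian systems (see \cite{BR}, Section 4.3).

\begin{proposition}\label{classes}
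Let $H$ be generated by a subgroup $D$, with a finite generating set $S$, and an element $s$ which displaces $D$. Let $H$ act on a Hilbert space or on a CAT(0) cube complex. If the cyclic groups $\langle s\rangle$ and $\langle cs\rangle$, $c\in S$, are bounded, then every conjugacy class of $D$ is bounded.
\end{proposition}

\begin{proof}
Suppose first that $H$ acts on a cube complex. If two vertices are separated by $m$ hyperplanes, their distance lies between $\sqrt m$ and $m$. The group also acts affinely on a Hilbert space which contains the vertex set equivariantly, with distance $\sqrt m$ between such vertices \cite{NR}. The two actions have the same bounded subsets, so it is enough to treat Hilbert spaces.

Let $x$ be a point fixed by $s$. By Schoenberg's theorem (\cite{BHV}, Appendix C), for every $\lambda>0$ there are a unitary representation $\pi$ of $H$ and a unit vector $v$ with
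$$\|\pi(k)v-v\|^2=2-2e^{-\lambda d(x,kx)^2},\qquad k\in H .$$
In particular $s$ fixes $v$. Fix $h_0\in D$ and put $\varepsilon=1/(1+4|S|)$. Choose $\lambda$ so small that $\|\pi(k)v-v\|\le\varepsilon$ for $k=h_0$ and for all $k\in\langle cs\rangle$, $c\in S$.

For $h\in D$ define operators $A_+(h)$ and $A_-(h)$ by
$$\langle A_\pm(h)\xi,\eta\rangle=\LIM_{n\to+\infty}\langle\pi(s^{\pm n}hs^{\mp n})\xi,\eta\rangle .$$
They lie in the von Neumann algebra generated by $\pi(H)$. They commute with $\pi(s)$ by shift-invariance, and with $\pi(D)$ because $s$ displaces $D$. So they lie in the center of this algebra. For $c\in S$ let
$$K_c=\{\xi: A_+(h)\xi=A_-(c^{-1}hc)\xi\ \text{ for all }h\in D\}.$$
This is an intersection of kernels of central operators, so the orthogonal projection $P_c$ onto $K_c$ is central.

We show that $K_c$ contains every vector $\xi$ fixed by $r=cs$. Since $s$ displaces $D$, for $h\in D$ and $n\ge1$ we have
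$$r^nhr^{-n}=s^nhs^{-n},\qquad r^{-n}hr^n=s^{-n}(c^{-1}hc)s^n .$$
Hence $A_+(h)\xi$ and $A_-(c^{-1}hc)\xi$ are the weak Banach limits of $\pi(r)^n\pi(h)\xi$ and $\pi(r)^{-n}\pi(h)\xi$. Each limit is fixed by $r$ and has the same inner products with $r$-fixed vectors as $\pi(h)\xi$ has. So both are equal to the projection of $\pi(h)\xi$ to the space of $r$-fixed vectors, and $\xi\in K_c$.

The weak Banach limit of $\pi(r)^nv$ is an $r$-fixed vector within $\varepsilon$ of $v$. Therefore $\|P_cv-v\|\le\varepsilon$. Put $v'=\big(\prod_{c\in S}P_c\big)v$. As the projections are central, $v'$ lies in every $K_c$ and is fixed by $s$. Moreover $\|v'-v\|\le|S|\varepsilon$. For $h\in D$ and $c\in S$ we obtain
$$\langle\pi(h)v',v'\rangle=\langle A_+(h)v',v'\rangle=\langle A_-(c^{-1}hc)v',v'\rangle=\langle\pi(c^{-1}hc)v',v'\rangle .$$
So $\|\pi(h)v'-v'\|$ is constant on the conjugacy classes of $D$. If $h$ is conjugate to $h_0$ in $D$, it follows that
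$$\|\pi(h)v-v\|\le\|\pi(h_0)v-v\|+4|S|\varepsilon\le1 ,$$
that is, $d(x,hx)^2\le(\log2)/\lambda$.
\end{proof}

\section{Applications to R. Thompson's groups}

\subsection{The group $F$}
Choose seven pairwise disjoint standard dyadic intervals $K_1<\dots<K_7$ in $(0,1)$ and put
\begin{align*}
g_0&=y_0[K_4]\;y_1[K_5]\;y_2[K_6],\\
g_1&=y_0[K_3]\;y_1[K_4]\;y_2[K_7],\\
g_2&=y_0[K_1]\;y_1[K_2]\;y_2[K_4].
\end{align*}
Any increasing triple of the intervals $K_j$ is the image of $(I_0,I_1,I_2)$ under an element of $F$ which is affine on each $I_j$. So $g_0$, $g_1$ and $g_2$ are all conjugate to $g$.

Let $M$ be the image of $L$ under the affine identification of $[0,1]$ with $K_4$. Put
$$t=x_0[K_4],\qquad b_0=1,\qquad b_1=x_0[M],\qquad b_2=x_1[M].$$
Then $B=\langle b_1,b_2\rangle=F[M]$, the element $t$ displaces $B$, and $y_i[K_4]=b_it$. Thus $g_i=b_itz_i$, where $z_0$, $z_1$ and $z_2$ are supported in $K_5\cup K_6$, $K_3\cup K_7$ and $K_1\cup K_2$. These three sets are disjoint from each other and from $K_4$. Hence the $z_i$ are central in $H=\langle B,t,z_0,z_1,z_2\rangle$, and we are in the situation of Subsection 4.1.

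\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g$ is semi-simple. Then so are $g_0,g_1,g_2$, and by Proposition \ref{wreath} every element of $F[M]'$ has translation length zero. Every element of $F'$ is conjugate into $F[M]'$, so $|h|=0$ for all $h\in F'$. In particular $|g|=0$. This proves that $g$ is never hyperbolic, and it proves (1). From now on $g$, and hence each $g_i$, is elliptic.

Let $X$ be proper. By the Arzel\`a--Ascoli theorem, point stabilizers in $\Isom(X)$ are compact in the topology of uniform convergence on compact sets. So there are integers $n_j\to\infty$ with $g_0^{n_j}\to1$ in $\Isom(X)$. The elements $g_0^{n_j}b_1g_0^{-n_j}=t^{n_j}b_1t^{-n_j}$ commute with $b_2$ and converge to $b_1$. Hence the nontrivial element $[b_1,b_2]$ acts trivially, and the kernel of the action contains $F'$. This proves (2).

Let $X$ be a Hilbert space or a cube complex. Choose a standard dyadic interval $M_1$ in the interior of $M$, and put $D=F[M_1]\subset[B,B]$ and $s=g_0=tz_0$. Then $s$ displaces $D$, and $\langle s\rangle$ is bounded. For $c\in D$ the set $\{\Delta_n(c):n\ge1\}$ is bounded by \eqref{word}. Since $(cs)^n=\Delta_n(c)s^n$, the group $\langle cs\rangle$ is bounded. By Proposition \ref{classes} the conjugacy classes of $D$ are bounded, and by Theorem \ref{simple} so is $[D,D]\cong F'$. Every finitely generated subgroup of $F'$ is conjugate into $[D,D]$, which proves (3).

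Finally, $g$ has infinite order, so it is not elliptic in a proper action. By (2) it is not elliptic in a faithful action on a proper space. In both cases it is parabolic.
\end{proof}

\subsection{The groups $T$ and $V$}
Let $\Gamma=T$ or $V$. By a \emph{piece} we mean a closed arc with distinct dyadic endpoints if $\Gamma=T$, and a nonempty proper clopen subset of the Cantor set if $\Gamma=V$. The group $\Gamma$ is transitive on pieces. The pointwise stabilizer of a piece is conjugate in $\Gamma$ to $F[M]$ or to $V[M]$, respectively.

Two pieces are \emph{apart} if they are disjoint and do not cover the whole space. If $C$ and $C'$ are both apart from a piece $A$, then any element of $\Gamma$ taking $C$ onto $C'$ agrees on $C$ with an element fixing $A$ pointwise. The following lemma is modelled on an argument of Galvin for symmetric groups \cite{Ga}.

\begin{lemma}\label{product}
Let $A$ and $A'$ be pieces which are apart, with pointwise stabilizers $Q$ and $P$ respectively. Then $\Gamma=PQPQ$.
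\end{lemma}

\begin{proof}
Let $h\in\Gamma$. Choose a small piece $C$, apart from $hA$, which is either contained in $A$ or apart from $A$. In the first case $C$ is apart from $A'$, so some $p\in P$ takes it to a piece apart from $A$. In the second case let $p=1$. There is $q\in Q$ with $qpC=A'$. Now $qphA$ and $A$ are both apart from $A'$, so some $p'\in P$ agrees with $(qph)^{-1}$ on $qphA$. Then $p'qph\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
(1) If $g$ is not parabolic, then $F'$ acts trivially by Theorem \ref{main}. Since $\Gamma$ is simple, $\Gamma$ acts trivially.

(2) We first show that an element which is the identity on a nonempty open set has translation length zero. In $T$ such an element is conjugate into $F'$, and Theorem \ref{main} applies. In $V$ it is conjugate into $V[M]$. This group is finitely generated, perfect and displaced by $t$, so Proposition \ref{wreath} applies with all $z_i=1$.

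Suppose now that $\Gamma$ contains a hyperbolic element. Its positive powers are hyperbolic, so one of them, say $h$, has property (2) of Theorem \ref{dynamics}. Choose $u\in\Gamma$ which agrees with $h$ near the finite set $\Phi$ and is the identity on some nonempty open set. Then $a=hu^{-1}$ is the identity on a neighborhood $U$ of $\Phi$, and $|a|=|u|=0$. For all but finitely many $n$ the element $h^nah^{-n}$ is supported in $U$, so it commutes with $a$.

Apply Lemma \ref{model} to $H=\langle a,h\rangle$, and then Lemma \ref{ends} with $s=h$ and $N=\{a\}$. In the new space $H$ fixes both ends of an axis $\ell$ of $h$. By (C), the action on the factor $\mathbf R$ of $P(\ell)$ gives a homomorphism $\chi:H\to\mathbf R$. By (A) we have $|\chi(k)|\le|k|$ for all $k\in H$, and equality holds for $k=h$. But $\chi(h)=\chi(a)+\chi(u)=0$, a contradiction.

(3) If $\Gamma=T$ and $g$ is semi-simple, then $F[M]$ is bounded by Theorem \ref{main}. If $\Gamma=V$, then all cyclic subgroups are bounded by (2). Proposition \ref{classes}, with $D=V[M]$ and $s=t$, and Theorem \ref{simple} show that $V[M]$ is bounded. In both cases the subgroups $P$ and $Q$ of Lemma \ref{product} are bounded, hence so is $\Gamma$. A group with bounded orbits fixes a point in a Hilbert space (\cite{BH}, II.2.8). In a CAT(0) cube complex it preserves a cube (\cite{R}, Section 11) and fixes its center.
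\end{proof}

\subsection{Limits of the results}
In Proposition \ref{wreath} one cannot replace $[B,B]$ by $B$. Let $\mathbf Z\wr\mathbf Z=\langle b,t\rangle$ act on $\mathbf C\times\mathbf R$ by $b(z,r)=(z+1,r)$ and $t(z,r)=(\zeta z,r+1)$, where $\zeta$ is transcendental of modulus one. Then every nontrivial element is hyperbolic.

The group $F$ is an ascending HNN extension of $F[I]$, $I=[1/2,1]$. Its action on the Bass--Serre tree is semi-simple, and $F'$ has no fixed point there. So in Theorem \ref{main} we cannot drop properness of $X$ from (2), or finite generation from (3).

We have not proved that a semi-simple action of $T$ or $V$ on an \emph{arbitrary} complete CAT(0) space has a global fixed point. Theorem \ref{TV} reduces this question to actions in which every element is elliptic. The only step of our argument that does not cover such actions is Proposition \ref{classes}.

\end{document}
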